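\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{keylem}{Key Lemma}
\newtheorem*{mainthm}{Main Theorem}
\newcommand\G{\mathcal{G}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\had}{had}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Degeneracy and Colorings of Powers\\ of Graphs with an Excluded Minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to an absolute constant factor, how many colors can be needed
for the $d$th power of a $K_t$-minor-free graph with large maximum degree
$\Delta$. The answer is $\Theta(t^{2/3}\Delta^{d/2})$ when $d$ is even and
$\Theta(t\sqrt{\log t}\,\Delta^{(d-1)/2})$ when $d\ge3$ is odd. Our upper bounds
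are on degeneracy, and our lower bounds come from graphs of diameter at most
$d$. So the same answer holds for list, paint, Alon--Tarsi, and correspondence
coloring, and for the degree--diameter problem. For squares, we also identify
the exact coefficient of $\Delta$ in every proper minor-closed class, which
answers a question of Havet, van den Heuvel, McDiarmid, and Reed. It is $2$ for
$K_5$-minor-free graphs and $7/3$ for $K_{4,4}$-minor-free graphs. It is at most
Wegner's value $3/2$ exactly when the class omits some blow-up of one particular
hypergraph on four vertices.
\end{abstract}

\section{Introduction}

The \emph{$d$th power}, $G^d$, of a graph $G$ has the same vertices as $G$, and
two of them are adjacent when their distance in $G$ is at most $d$. Throughout,
$\Delta\ge2$ is an upper bound on the maximum degree of $G$. For arbitrary
graphs, $\chi(G^d)$ can have order $\Delta^d$. For planar graphs, and for the
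graphs in any fixed proper minor-closed class, the order is at most
$\Delta^{\lfloor d/2\rfloor}$~\cite{AH}, and trees attain this exponent. The
difficulty lies in finding the coefficient.

Most work has concerned squares of planar graphs. Wegner~\cite{Wegner}
conjectured that these satisfy $\chi(G^2)\le\lfloor\frac32\Delta\rfloor+1$ when
$\Delta\ge8$. Molloy and Salavatipour~\cite{MS} reached the coefficient
$\frac53$. Havet, van den Heuvel, McDiarmid, and Reed~\cite{HHMR} reached
$\frac32+o(1)$, for list coloring and for every class of $K_{3,t}$-minor-free
graphs; see also~\cite{AEH}. Very recently, Lu and Wang~\cite{LW} proved
Wegner's conjecture for large $\Delta$. In another direction, Choi, Cranston,
and Pierron~\cite{CCP} showed that forbidding finitely many cycle lengths in
planar graphs gives a bound $\Delta+O(1)$ precisely when $4$ is one of the
lengths. Much more history can be found in~\cite{Cranston}.

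These proofs rest on the fact that almost all vertices have at most two
neighbors of large degree, which makes the problem resemble edge-coloring. This
fails once $K_{3,t}$-minors are allowed. Havet et al.~\cite{HHMR} asked for the
correct coefficient in an arbitrary proper minor-closed class. For
$K_t$-minor-free graphs, greedy coloring~\cite{KMR} gives
$\chi(G^2)=O(t\sqrt{\log t}\,\Delta)$. The same question arises for the maximum
order of a graph of diameter $d$. There Pineda-Villavicencio and Wood~\cite{PW}
obtained the coefficient $O(t\sqrt{\log t})^d$ and posed the problem of
improving it.\footnote{The last section of~\cite{LW} gives upper bounds, and
conjectures leading constants, for squares of graphs with no $K_t$-minor or no
$K_{t,t}$-minor. We have not compared those statements with ours, and nothing
below depends on them.} We find the order of the coefficient for every power.

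\begin{mainthm}
There are absolute constants $c_1,c_2>0$ with the following property. Let
$t\ge3$ and $d\ge2$, let $\Delta$ be sufficiently large in terms of $t$ and $d$,
and let
\[
F=\begin{cases}
t^{2/3}\,\Delta^{d/2}&\text{if $d$ is even,}\\
t\sqrt{\log t}\;\Delta^{(d-1)/2}&\text{if $d$ is odd.}
\end{cases}
\]
\begin{enumerate}[(a)]
\item If $G$ is $K_t$-minor-free with maximum degree at most $\Delta$, then
$G^d$ is $c_2F$-degenerate.
\item Some $K_t$-minor-free graph with maximum degree at most $\Delta$ has
diameter at most $d$ and has at least $c_1F$ vertices.
\end{enumerate}
\end{mainthm}

The chromatic, list-chromatic, paint, Alon--Tarsi, and correspondence chromatic
numbers all lie between the clique number and one plus the degeneracy
(see~\cite{CCP}). So each of them, for $G^d$, has maximum $\Theta(F)$. For $d=1$
the chromatic number is now known to be $O(t)$, even from lists~\cite{OpenAI}.
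The Main Theorem shows that this linear dependence fails for all higher odd
powers, and that even powers do much better.

For squares we obtain the coefficient exactly. Our hypergraphs are finite, and
their edges are nonempty and may be repeated. The \emph{blow-up} $H^{(N)}$ of a
hypergraph $H$ is the bipartite graph that consists of $V(H)$ and of $N$
\emph{copies} of each edge $e$, each adjacent to the vertices in $e$. We say
that $H$ is \emph{realized} in a class $\G$ if $H^{(N)}\in\G$ for every $N$. A
\emph{fractional matching} is a function $\mu:E(H)\to\mathbb{R}_{\ge0}$ with
$\sum_{e\ni v}\mu(e)\le1$ for each vertex $v$. A \emph{$\lambda$-coloring} of
edge weights $\mu$ gives each edge $e$ a finite union of intervals in
$[0,\lambda)$, of total length $\mu(e)$, so that intersecting edges get disjoint
sets. Equivalently, $\mu/\lambda$ is a convex combination of matchings. Let
$\rho(H)$ be the least $\lambda$ such that every fractional matching of $H$ has
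a $\lambda$-coloring; this is the integrality gap of the weighted matching
problem in $H$. Let
\[
\rho(\G)=\sup\{\rho(H): H\text{ is realized in }\G\}.
\]
The \emph{near-pencil} $P$ is the hypergraph with edges $abc$, $av$, $bv$, $cv$.

\begin{thm}\label{thm:exact}
Let $\G$ be a proper minor-closed class. Over all $G\in\G$ with maximum degree
at most $\Delta$, the maximum of $\chi(G^2)$ is $(\rho(\G)+o(1))\Delta$. The
same holds for the list-chromatic number and the paint number. Moreover:
\begin{enumerate}[(a)]
\item If $P$ is not realized in $\G$, then $\rho(\G)\le\frac32$. Otherwise
$\rho(\G)\ge\frac53$.
\item For the $K_5$-minor-free graphs, $\rho(\G)=2$.
\item For the $K_{s,t}$-minor-free graphs, with $3\le s\le t$, we have
$\rho(\G)\le s-2+\frac1{s-1}$. When $t\ge(s-2)^2$, equality holds if and only if
there is a projective plane of order $s-2$.
\end{enumerate}
\end{thm}

In (c) we count the triangle as a plane of order $1$. So $s=3$ gives the theorem
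of Havet et al., now for the paint number, and $s=4$ gives $\frac73$. Part (c)
also shows that evaluating $\rho(\G)$ for every class would decide the existence
of projective planes.

The paper is organized as follows. The lower bound for even powers comes from
the construction just below. In Section~\ref{sec2} we settle odd powers, and we
bound the degeneracy of squares with no assumption on $\Delta$. In
Section~\ref{sec3} we treat even powers with $\Delta$ large, and prove
Theorem~\ref{thm:exact}.

We write $\had(G)$ for the order of a largest complete minor of $G$. Two vertex
sets \emph{touch} if they intersect or are joined by an edge. In the line graph
$L(K_m)$, the $m-1$ edges at a vertex of $K_m$ form a clique, which we call a
\emph{star}. Any two stars share exactly one vertex, and each vertex is in two
stars. We often use that a ball of radius $r$ has at most $2\Delta^r$ vertices.

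\begin{lem}\label{lem:gadget}
Let $\Gamma$ be a graph whose vertices are covered by pairwise touching cliques
$S_1,\ldots,S_N$, each of size at most $s$, with no vertex in three of them. Fix
$r\ge1$. Let $d=2r$ if the cliques pairwise intersect, and let $d=2r+1$
otherwise. For all large $\Delta$, there is a graph $G$ with maximum degree at
most $\Delta$, diameter at most $d$, at least $N\Delta^r/3$ vertices, and
$\had(G)\le\max\{\had(\Gamma),2s\}$.
\end{lem}

\begin{proof}
Let $T$ be the rooted tree with all leaves at depth $r$ in which the root has
$\lfloor(\Delta-|V(\Gamma)|)/2\rfloor$ children and every other non-leaf has
$\Delta-1$ children. For each $i$ and each $v\in S_i$, attach to $\Gamma$ a copy
of $T$ rooted at $v$. Then, for each $i$, identify corresponding leaves in these
$|S_i|$ copies. The resulting graph $G$ has maximum degree at most $\Delta$, and
it has $(\frac12-o(1))N\Delta^r$ identified leaves.

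The subgraph formed by $S_i$ and its trees has a tree-decomposition in which
each bag consists of the copies of the two ends of an edge of $T$. So it has no
$K_{2s+1}$-minor. It meets the rest of $G$ in the clique $S_i$, and the bound on
$\had(G)$ follows.

Let $j=d-2r$. In $\Gamma$, two of the cliques are within distance $j$, a vertex
and a clique are within distance $j+1$, and two vertices are within distance
$j+2$. Each identified leaf is within distance $r$ of every vertex of some
$S_i$. Every other vertex of $G$ is within distance $r-1$ of $\Gamma$. So all
distances are at most $2r+j$.
\end{proof}

Given $t\ge3$, let $m=\lfloor t^{2/3}\rfloor$. The graph $L(K_m)$ has
$m\binom{m-1}2<\binom t2$ edges, so it has no $K_t$-minor. Also $2(m-1)<t$.
Applying Lemma~\ref{lem:gadget} to the $m$ stars of $L(K_m)$ proves part (b) of
the Main Theorem for even $d$.

\section{Graphs with no $K_t$-minor}\label{sec2}

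Kostochka~\cite{Kostochka} and Thomason~\cite{Thomason} proved that
$K_t$-minor-free graphs have average degree $O(t\sqrt{\log t})$. The upper
bounds in this section use only this fact, and they hold for every $\Delta$.

\begin{thm}\label{thm:uniform}
Let $\kappa\ge1$, and suppose that every minor of $G$ has average degree at most
$\kappa$.
\begin{enumerate}[(a)]
\item For each $r\ge1$, the graph $G^{2r+1}$ is $16\kappa\Delta^r$-degenerate.
\item The graph $G^2$ is $2001\kappa^{2/3}\Delta$-degenerate.
\end{enumerate}
\end{thm}

\subsection{Odd powers}

Part (a) follows from sampling in the style of Clarkson and Shor~\cite{CS}.
Bousquet et al.~\cite{Balls} use essentially the same argument for intersection
graphs of balls. What is new for odd powers is the matching lower bound.

\begin{proof}[Proof of Theorem~\ref{thm:uniform}(a)]
Fix $S\subseteq V(G)$. Make each vertex of $S$ a \emph{center}, independently,
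with probability $p=1/(8\Delta^r)$. Assign each vertex of $G$ to its nearest
center (if its component has one), breaking ties by a fixed order. The set
assigned to each center is connected. Contracting these sets gives a minor whose
vertices are the centers.

Let $xy$ be an edge of $G^{2r+1}[S]$. On a shortest $x,y$-path, choose an edge
$uv$ with $\dist(x,u)\le r$ and $\dist(v,y)\le r$. With probability at least
$p^2/2$, both $x$ and $y$ are centers and no other center is within distance $r$
of $u$ or $v$. In that case each vertex of the path is assigned to $x$ or $y$,
so $xy$ is an edge of the minor. Taking expectations gives
$\frac12p^2|E(G^{2r+1}[S])|\le\frac12\kappa p|S|$. Hence $G^{2r+1}[S]$ has
average degree at most $16\kappa\Delta^r$.
\end{proof}

For the lower bound, we need $\Omega(t\sqrt{\log t})$ pairwise touching cliques
in a $K_t$-minor-free graph. Disjoint cliques cannot work, but letting each
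vertex lie in two cliques is enough. We use a union bound, as for the Hadwiger
number of a random graph~\cite{BCE}. The additional point is that few branch
sets can contain most of a clique.

\begin{lem}\label{lem:random}
Let $k$ be sufficiently large, $N=k2^k$, and $t_k=\lceil40N/\sqrt k\rceil$. Some
$K_{t_k}$-minor-free graph is covered by $N$ pairwise touching cliques of size
$k-1$, with no vertex in three of them.
\end{lem}

\begin{proof}
Take $2^k$ disjoint copies of $L(K_k)$, called \emph{blocks}. Our cliques are
their $N$ stars. For every two stars in different blocks, independently, add an
edge from a uniformly random vertex of one to a uniformly random vertex of the
other. Now the stars pairwise touch.

Write $t=t_k$; note that $t\le N$. Fix disjoint vertex sets $X_1,\ldots,X_t$.
There are at most $(t+1)^{Nk/2}\le\exp(Nk^2)$ ways to do so. We bound the
probability that these sets are pairwise joined by edges. For a star $A$, let
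$w_i(A)=|X_i\cap A|/(k-1)$, so that $\sum_iw_i(A)\le1$.

Let $\ell=\lceil\log_2(2k)\rceil$. For $2\le j\le\ell$, say that $X_i$
\emph{$j$-owns} $A$ if $w_i(A)\ge1-2^{-j}$. For each block and each such $j$,
discard one set $X_i$ that $j$-owns the most stars of that block. This discards
at most $2^k\ell\le t/2$ sets.

Suppose that a block has $n$ stars that are $j$-owned, of which $n'$ are not
$j$-owned by the set discarded for this block and this $j$. Then at least
$nn'/2$ pairs of these $n$ stars have different owners. The common vertex of
such a pair is missed by one of the two owners, and an owner misses at most
$2^{-j}(k-1)$ vertices of its star. So $n'\le2^{1-j}(k-1)$. Thus the remaining
sets $j$-own at most $2^{1-j}N$ stars in total, and they $\ell$-own none.

For $0\le w<1$, let $g(w)=\sqrt{-\ln(1-w^2)}$. Applying the Cauchy--Schwarz
inequality to the power series of the logarithm gives
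\begin{equation}\label{eq:cs}
1-ww'\ge\exp(-g(w)g(w')).
\end{equation}
We have $g(w)\le2w$ when $w<\frac34$, and $g(w)\le j$ when $j\ge2$ and
$w<1-2^{-j-1}$. For each remaining set, let $g_i=\sum_Ag(w_i(A))$. Summing over
the remaining sets,
\[
\sum_ig_i\le2N+\sum_{j\ge2}j2^{1-j}N=5N.
\]
So at least $t/4$ remaining sets have $g_i\le20N/t\le\sqrt k/2$. At most
$2^kk^4$ pairs of sets meet a common block. Hence there are at least $t^2/40$
pairs $\{i,i'\}$ such that $g_i,g_{i'}\le\sqrt k/2$ and no block meets both
$X_i$ and $X_{i'}$. For such a pair, by~\eqref{eq:cs}, the probability that no
edge joins $X_i$ to $X_{i'}$ is
\[
\prod_{A}\prod_{B}\bigl(1-w_i(A)w_{i'}(B)\bigr)\ge\exp(-g_ig_{i'})\ge e^{-k/4}.
\]

Regard the random edges as independent balls and the pairs $\{i,i'\}$ as bins.
The loads of the bins are negatively associated~\cite{DR}. So the probability
that all of our pairs are joined is at most
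\[
\bigl(1-e^{-k/4}\bigr)^{t^2/40}\le\exp\bigl(-40N(2e^{-1/4})^k\bigr).
\]
Since $2e^{-1/4}>1$, this is less than $\exp(-Nk^2)$ for large $k$. Thus, with
positive probability, there is no $K_t$-minor.
\end{proof}

\begin{proof}[Proof of the Main Theorem for odd $d$]
Part (a) is Theorem~\ref{thm:uniform}(a) with $\kappa=O(t\sqrt{\log t})$. For
part (b) we may assume that $t$ is large, since bounded $t$ is covered by the
construction for $d-1$. Choose $k$ maximum with $t_k\le t$. Then $t<3t_k$, so
$k2^k=\Omega(t\sqrt{\log t})$; also $2(k-1)<t$. Now apply
Lemma~\ref{lem:gadget} to the graph from Lemma~\ref{lem:random}.
\end{proof}

\subsection{Squares}

For regular graphs without $4$-cycles, Theorem~\ref{thm:uniform}(b) says that
some minor has average degree $\Omega(\Delta^{3/2})$. That case is
known~\cite{KO,KS}, and those proofs also contract random trees. Here vertices
may have many common neighbors, so we must control how often each edge of the
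minor is produced.

\begin{proof}[Proof of Theorem~\ref{thm:uniform}(b)]
Let $J$ be the graph of pairs at distance exactly $2$ in $G$. Orient $J$ so that
its maximum outdegree, $D$, is as small as possible, and let $c=D/\Delta$. Note
that $c\le\Delta$ and that $G^2$ is $(2c+1)\Delta$-degenerate. We show that
$c\le1000\kappa^{2/3}$, so we may assume $c\ge400$.

By Hakimi's orientation theorem~\cite{Hakimi}, some set $S$ spans more than
$(D-1)|S|$ edges of $J$. From now on we use only the arcs inside $S$. Let $D_z$
be the indegree of $z$, and let $S_0=\{z\in S:D_z\ge D/2\}$. Then
$\sum_{z\in S_0}D_z\ge D|S|/3$. For each arc $(x,z)$, fix a common neighbor
$w(x,z)$ of $x$ and $z$ in $G$. Let $\alpha=1/50$, and make the following
choices independently.
\begin{itemize}
\item Each $x\in S$ is a \emph{center} with probability $p=\alpha\sqrt c/\Delta$.
\item Each $z\in S_0$ is a \emph{link} with probability $q=\alpha c/\Delta$.
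\item For each ordered pair $(v,x)$ with $vx\in E(G)$, the vertex $v$
\emph{offers} itself to $x$ with probability $b=1/\sqrt c$.
\item For each arc $(x,z)$ with $z\in S_0$, the vertex $z$ \emph{offers} itself
to $x$ with probability $\Delta/D_z$, which is at most $2/c$.
\end{itemize}
A vertex that is neither a center nor a link \emph{joins} $x$ if $x$ is the only
center in its $G$-neighborhood to which it offers itself. A link $z$
\emph{selects} an in-neighbor $x$ if $x$ is a center and both $w(x,z)$ and $z$
offer themselves to $x$. If $z$ is not a center, $z$ selects $x$ and no other
vertex, and $w(x,z)$ has joined $x$, then $z$ also joins $x$. The centers, each
with the vertices that join it, form disjoint connected sets. Contracting them
gives a minor $M$ with $p|S|$ vertices in expectation.

A \emph{triple} $(x,z,y)$ consists of $z\in S_0$ and in-neighbors $x,y$ of $z$
such that $v=w(x,z)$ and $v'=w(y,z)$ differ. The five vertices involved are
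distinct. Each $z\in S_0$ is the middle of at least $D_z(D_z-\Delta)\ge D_z^2/2$
triples. A triple is \emph{live} if $x$ and $y$ are centers, $z$ is a link, $v$
and $z$ offer themselves to $x$, and $v'$ offers itself to $y$. The expected
number of live triples is at least
\[
\sum_{z\in S_0}\frac{D_z^2}2\,p^2qb^2\frac{\Delta}{D_z}
\ge\frac{p^2qb^2\Delta D|S|}6=\frac{\alpha^2c^{3/2}}6\,p|S|.
\]
Condition on $(x,z,y)$ being live, and consider four events.
\begin{enumerate}[(1)]
\item \emph{The vertex $z$ is a center, or $v$ or $v'$ is a center or a link.}
This has probability at most $3p+2q\le5\alpha$.
\item \emph{The vertex $v$ offers itself to an adjacent center other than $x$,
or $v'$ to one other than $y$.} This has probability at most
$2(b+\Delta pb)=2b+2\alpha$; the term $b$ accounts for the other known center.
\item \emph{The link $z$ selects a vertex other than $x$.} Treating $y$
separately, this has probability at most $2/c+D_z\,pb\,\Delta/D_z=2/c+\alpha$.
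\item \emph{Some triple $(x,z',y)$ with $z'\ne z$ is live.} At most $2\Delta$
choices of $z'$ are adjacent in $G$ to $v$ or $v'$, and each is live with
probability at most $2q/c$. There are at most $D$ other choices, since $z'$ is
an out-neighbor of $x$. Each of these needs two further offers along edges of
$G$, so is live with probability at most $2qb^2/c$. The total is at most
$4\alpha+2\alpha$.
\end{enumerate}
These bounds sum to $14\alpha+2b+2/c<1/2$. Call a live triple \emph{good} if
none of the four events occurs. For a good triple, $v$ and $z$ join $x$, and
$v'$ joins $y$. So the edge $zv'$ makes $xy$ an edge of $M$. By (4), each edge
of $M$ comes from at most two good triples. Taking expectations,
\[
\frac{\alpha^2c^{3/2}}{24}\,p|S|\le\mathbb{E}|E(M)|\le\frac\kappa2\,p|S|.
\]
Thus $c^{3/2}\le30000\kappa$, and so $c\le1000\kappa^{2/3}$.
\end{proof}

This bound has the right order whenever $\Delta\ge\kappa^{2/3}$, that is,
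whenever it improves on $O(\Delta^2)$. To see this, let $H$ be the hypergraph of
stars of $L(K_m)$, where $2\le m\le\Delta$, and let
$G=H^{(\lfloor\Delta/2\rfloor)}$. Then $G^2$ has a clique of size
$m\lfloor\Delta/2\rfloor$. In a minor of $G$, a branch set that misses $V(H)$
has degree less than $m$. The other $n'$ branch sets span at most
$\min\{n'^2,m^3\}/2\le n'm^{3/2}/2$ edges. So we can take $\kappa=2m^{3/2}$.

\section{Even powers with $\Delta$ large}\label{sec3}

For squares of $K_t$-minor-free graphs, Theorem~\ref{thm:uniform}(b) exceeds the
bound in the Main Theorem by a factor $(\log t)^{1/3}$. When $\Delta$ is large,
we can remove this factor, and handle all even powers, by reducing to
hypergraphs. Throughout Sections~\ref{sec:first}--\ref{sec:paint}, we fix a
proper minor-closed class $\G$ and an integer $r\ge1$. For $G\in\G$ we write
$J=G^{2r}$ and $D=\Delta^r$. Constants may depend on $\G$ and $r$ unless we call
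them absolute. Distances are always measured in $G$.

\subsection{First decompositions}\label{sec:first}

\begin{lem}\label{lem:anchor}
There is a constant $c$ such that each vertex $x$ of each $G\in\G$ lies in a
connected set $R(x)$ of size at most $c$, with the following property. If
$xy\in E(J)$, then $R(x)$ meets $R(y)$, and $G[R(x)\cup R(y)]$ contains an
$x,y$-path of length at most $2r$.
\end{lem}

\begin{proof}
The weak $2r$-coloring number is bounded on $\G$~\cite{HOQRS}. This means that
$V(G)$ has an order in which, for each $x$, only boundedly many vertices $v$ are
the least vertex of some $x,v$-path of length at most $2r$. Let $R(x)$ be the
union of one shortest $x,v$-path for each such $v$. If $xy\in E(J)$, then the
least vertex $v$ of a shortest $x,y$-path is used for both $x$ and $y$, and
$\dist(x,v)+\dist(v,y)\le2r$.
\end{proof}

A graph has \emph{treedepth} at most $h$ if there is a rooted forest on its
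vertices such that each vertex has at most $h$ ancestors and each edge joins a
vertex to one of its ancestors. (Every vertex counts as its own ancestor.) In
that case, each connected subgraph contains a common ancestor of all its
vertices, and no path has $2^h$ vertices. The next lemma is a form of the
treedepth-fragility studied by Dvo\v{r}\'ak and Sereni~\cite{DS}. We recall
their layering argument, because we need a bounded number of subgraphs.

\begin{lem}\label{lem:fragile}
For each $\gamma>0$ there are $k$ and $h$ such that every $G\in\G$ has induced
subgraphs $G_1,\ldots,G_k$ of treedepth at most $h$, with each vertex missing
from at most $\gamma k$ of them.
\end{lem}

\begin{proof}
Fix an integer $a\ge2$. We claim that every chordal graph with clique number at
most $q$ has a list of $a^{q-1}$ vertex sets, each inducing treedepth at most
$a^{q-1}$, such that each vertex is missing from at most a fraction $(q-1)/a$ of
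them. This is clear for $q=1$.

For $q\ge2$, divide each component into breadth-first layers. For a connected
subgraph of a layer, its neighbors in the preceding layer form a clique, since
otherwise there is a chordless cycle of length at least $4$. Further, each layer
has clique number at most $q-1$. Indeed, given a clique $Q$ in a layer other
than the first, a vertex of the preceding layer with the most neighbors in $Q$
is adjacent to all of $Q$, since otherwise there is a chordless $4$-cycle.

Apply the claim for $q-1$ to the disjoint union of the layers. From each set
obtained, form $a$ sets by deleting the layers in one residue class modulo $a$.
In such a set, each component of a layer has a suitable tree of depth at most
$a^{q-2}$. Its neighbors in the preceding layer form a clique, so they lie on
one path from a root. Hang its tree below the lowest of them, if there is one.
Fewer than $a$ consecutive layers survive, so the depth is at most $a^{q-1}$.
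This proves the claim.

DeVos et al.~\cite{DDO} proved that for each $b\ge2$ there is $q$ such that
every $G\in\G$ has a vertex partition into $b$ parts, where deleting any one
part leaves treewidth less than $q$. Take $b\ge2/\gamma$ and $a\ge2q/\gamma$.
For each part, delete it and apply the claim to a chordal completion of what
remains.
\end{proof}

\subsection{Structure of even powers}

We now show that $J$ has boundedly many large induced subgraphs that cover its
vertices almost evenly, and that each is close to the intersection graph of a
weighted hypergraph. We use $c$ and $R(x)$ from Lemma~\ref{lem:anchor}.

\begin{keylem}
For each $\eps\in(0,\frac1{10}]$ there are $n$ and $h$ such that for each
$\eta>0$ there are $\delta>0$ and $\Delta_0$ with the following property. If
$G\in\G$ and $\Delta\ge\Delta_0$, then $G$ has $n$ \emph{views}. View $s$
consists of an induced subgraph $G_s$ of treedepth at most $h$, a set $W_s$ of
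vertices $x$ with $R(x)\subseteq V(G_s)$, and a partition of $W_s$ into
\emph{cells} and a set $Z_s$. Each cell $A$ has a nonempty \emph{label}
$e(A)\subseteq V(G)$, and the following hold.
\begin{enumerate}[(V1)]
\item For each vertex $x$, we have $R(x)\not\subseteq V(G_s)$ for at most
$\eps n/c$ views, and $x\notin W_s$ for at most $2\eps n$ views.
\item Each cell has at least $\delta D$ vertices. The labels in view $s$ form a
hypergraph $H_s$ in which $e(A)\mapsto|A|/D$ is a fractional matching. Every
component of $H_s$ is realized in $\G$.
\item Call an edge of $J[W_s]$ \emph{regular} if its ends lie in cells (possibly
equal) whose labels intersect. The irregular edges can be oriented so that every
outdegree is at most $\eta D$, and so that each vertex in a cell $A$ has at most
$\eta|A|$ out-neighbors that lie in cells.
\end{enumerate}
\end{keylem}

\begin{proof}
Apply Lemma~\ref{lem:fragile} with $\gamma=\eps/c^2$ to get $k$, $h$, and
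$G_1,\ldots,G_k$. Let $m=\lceil h/\eps\rceil$ and $n=km$. Given $\eta$, choose
$L\ge\max\{2,4h2^h/\eta\}$ and let $\delta=L^{-2m-1}$. The views are indexed by
pairs $s=(i,j)$ with $1\le i\le k$ and $1\le j\le m$, and we let $G_s=G_i$.

Fix $i$ and a forest that witnesses the treedepth of $G_i$. Let
$U=\{x:R(x)\subseteq V(G_i)\}$. For $x\in U$, list the ancestors of $x$ that are
at distance exactly $r$ from $x$, starting with the one nearest the root. A
\emph{prefix} of $x$ is a nonempty initial segment of this list. For each
possible prefix $f$, let $U(f)$ be the set of vertices of $U$ that have $f$ as a
prefix. Now fix $j$, and let $M=D/L^{2j}$. Call $f$ \emph{heavy} if $|U(f)|>M$,
and \emph{light} if $|U(f)|\le M/L^2$. Let $W_s$ consist of those $x\in U$ all
of whose prefixes are heavy or light. Each $x$ has at most $h$ prefixes, and
each prefix is neither heavy nor light for at most one value of $j$. Since
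$h\le\eps m$, this gives (V1).

Group the vertices of $W_s$ that have a heavy prefix according to their longest
heavy prefix. A group with at least $M/L$ members is a cell, and its label is
the set of vertices in that prefix. All other vertices of $W_s$ form $Z_s$.

Next we prove (V3). Let $xy$ be an irregular edge. By Lemma~\ref{lem:anchor},
$G_i$ contains an $x,y$-path of length at most $2r$. So $x$ and $y$ have a
common ancestor $u$ with $\dist(x,u)+\dist(u,y)\le2r$. We use the first of the
following cases that applies, after possibly exchanging $x$ and $y$, and we
direct the edge from $x$ to $y$. In each case, given $x$, there are at most $h$
choices for $u$.
\begin{enumerate}[(i)]
\item \emph{We have $\dist(y,u)<r$.} Given $x$, there are at most
$2h\Delta^{r-1}$ such $y$. For large $\Delta$ this is at most $\eta\delta D/4$.
\item \emph{Both distances equal $r$, and the prefix of $y$ ending at $u$ is
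light.} At most $2^h$ prefixes end at $u$. So, given $x$, there are at most
$h2^hM/L^2\le\eta M/(4L)$ such $y$.
\item \emph{The prefixes of $x$ and $y$ ending at $u$ are both heavy.} Then $u$
lies in the longest heavy prefix of each. Since $xy$ is irregular, one end, say
$y$, is in $Z_s$. So $y$ is in a group of size less than $M/L$, defined by a
heavy prefix $f$ that contains $u$. Each such $U(f)$ consists of vertices at
distance $r$ from $u$. There are at most $D$ of these vertices, and each lies in
at most $h$ sets $U(f)$. So there are at most $hD/M$ choices for $f$. Given $x$,
there are thus at most $h^2D/L\le\eta D/4$ such $y$.
\end{enumerate}
Every cell has size at least $M/L\ge\delta D$, and case (iii) never directs an
edge toward a cell. This proves (V3).

It remains to prove (V2). The cells whose labels contain a vertex $v$ are
disjoint sets of vertices at distance $r$ from $v$. So $e(A)\mapsto|A|/D$ is a
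fractional matching, and $v$ lies in at most $1/\delta$ labels. Join two
vertices whenever they lie in a common label. The resulting graph has maximum
degree at most $h/\delta$. It also has treedepth at most $h$, so it has no path
on $2^h$ vertices. Hence each component $H$ of $H_s$ has at most $b$ vertices
and at most $b$ edges, where $b$ depends only on $h$ and $\delta$. Up to
isomorphism, there are finitely many such hypergraphs. So we can fix $N$ such
that each of them is realized in $\G$ as soon as its blow-up $H^{(N)}$ lies in
$\G$.

We show that $H^{(N)}$ is a minor of $G$. For a vertex $x$ in a cell $A$, take a
shortest path from $x$ to each vertex of $e(A)$, delete the last vertex of each
path, and let $B_x$ be the union of what remains. The set $B_x$ is connected,
has at most $hr$ vertices, lies within distance $r-1$ of $x$, and has a neighbor
at every vertex of $e(A)$. One at a time, choose $N$ vertices from each cell
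whose label is in $H$. We require each to be at distance at least $r$ from
$V(H)$ and from all sets $B_x$ chosen earlier. This excludes at most
$2(b+bNhr)\Delta^{r-1}$ vertices, which is less than $\delta D$ when $\Delta$ is
large. The chosen sets $B_x$ are pairwise disjoint and avoid $V(H)$. Contracting
them gives $H^{(N)}$.
\end{proof}

\subsection{Proof of the Main Theorem for even $d$}

The exponent $2/3$ comes from the following result of DeVos, Dvo\v{r}\'ak, Fox,
McDonald, Mohar, and Scheide~\cite{DDF}: if a simple graph $Q$ has average
degree $a$, then $\had(L(Q))\ge c_0a^{3/2}$, for an absolute constant $c_0>0$.
Given edge weights $\mu$ on a hypergraph, let $\mu^*(e)$ be the total weight of
the edges that meet $e$, including $e$ itself.

\begin{lem}\label{lem:hyper}
There is an absolute constant $C_0$ with the following property. If $H$ is
realized in the class of $K_t$-minor-free graphs and $\mu$ is a fractional
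matching of $H$, then
\[
\sum_e\mu(e)\mu^*(e)\le C_0t^{2/3}\sum_e\mu(e).
\]
Consequently, $\rho(H)\le C_0t^{2/3}$.
\end{lem}

\begin{proof}
Assume that $\sigma=\sum_e\mu(e)$ is positive, and write the left side as
$\theta\sigma$, where we may assume $\theta>1$. The sum of $\mu(e)\mu(f)$ over
all unordered pairs of distinct intersecting edges is at least
$(\theta-1)\sigma/2$. For each such pair, fix a common vertex $v_{ef}$.

Sample each edge $e$ independently with probability $\mu(e)/2$. Form a simple
graph $Q$ on the sampled edges, joining $e$ and $f$ when they intersect and no
other sampled edge contains $v_{ef}$. Each intersecting pair becomes an edge of
$Q$ with probability at least $\mu(e)\mu(f)/8$. So
\[
\mathbb{E}|E(Q)|\ge(\theta-1)\sigma/16=\tfrac18(\theta-1)\,\mathbb{E}|V(Q)|.
\]
Thus some nonempty outcome $Q$ has average degree at least $(\theta-1)/4$.

The vertices $v_{ef}$ with $ef\in E(Q)$ are distinct, and those corresponding to
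adjacent edges of $Q$ lie in a common edge of $H$. In a large blow-up of $H$, we
can join all these pairs by contracting distinct copies. So $L(Q)$ is a minor of
a blow-up of $H$, and hence $c_0((\theta-1)/4)^{3/2}<t$. This proves the
inequality.

It follows that some edge of positive weight has $\mu^*(e)\le C_0t^{2/3}$. Color
the other edges by induction, and color $e$ last. This gives the bound on
$\rho(H)$.
\end{proof}

We can now finish the proof of the Main Theorem. Let $d=2r$, let $\G$ be the
class of $K_t$-minor-free graphs, and apply the Key Lemma with
$\eps=\frac1{10}$ and $\eta=1$. Fix $S\subseteq V(G)$. By (V1), each edge of
$J[S]$ has both ends in $W_s$ for at least half of the views. So some view $s$
contains at least half of the edges of $J[S]$. By (V3), at most $D|S|$ of those
edges are irregular. To count the regular ones, let $\mu(e(A))=|A\cap S|/D$. By
(V2), we can apply Lemma~\ref{lem:hyper} to each component of $H_s$. The number
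of regular edges is therefore at most
\[
\frac{D^2}2\sum_e\mu(e)\mu^*(e)\le\frac{C_0}2t^{2/3}D|S|.
\]
Hence $J[S]$ has average degree at most $(4+2C_0t^{2/3})D$, as desired.
\hfill$\square$

\subsection{Extension to the exact coefficient}\label{sec:paint}

Greedy coloring cannot give the exact coefficient, so we now use the fractional
colorings of the hypergraphs $H_s$. We work with the \emph{painting game}. In
each round, Lister presents some uncolored vertices, and Painter colors an
independent subset of them. The \emph{paint number} $\chi_p$ is the least $\tau$
for which Painter can color every vertex by the $\tau$th time it is presented.
It is an upper bound on the list-chromatic number. Note that $\rho(\G)$ is
finite, by Lemma~\ref{lem:hyper}.

\begin{thm}\label{thm:paint}
Every $G\in\G$ satisfies $\chi_p(G^{2r})\le(\rho(\G)+o(1))\Delta^r$, as
$\Delta\to\infty$.
\end{thm}

We will describe a random move for Painter in which the outcome at each vertex
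depends on boundedly many choices. The next lemma derandomizes such a move, with
an error that does not depend on $|V(G)|$. Its proof is a potential argument in
the style of Erd\H{o}s and Selfridge~\cite{ES}.

\begin{lem}\label{lem:online}
Let $X_1,\ldots,X_m$ be independent random variables, and let $\gamma>0$.
Consider finitely many events $E_x$. Suppose that each is determined by a set of
at most $q$ variables, and that each variable belongs to at most $N$ of these
sets. In each round, an adversary names some of the events, and then a player
chooses values for all the variables. The player can ensure that, at all times,
each event $E_x$ that has been named in $\tau_x$ rounds has held in at least
\[
(\Pr(E_x)-\gamma)\tau_x-\frac{q^2\ln N}{2\gamma}
\]
of those rounds.
\end{lem}

\begin{proof}
Let $\beta=2\gamma/q$. In each round the player fixes $X_1,\ldots,X_m$ in order.
Let
\[
Y_{x,j}=\Pr(E_x\mid X_1,\ldots,X_j)-\Pr(E_x\mid X_1,\ldots,X_{j-1}).
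\]
This is $0$ unless $X_j$ is one of the variables for $E_x$. Let $S_{x,j}$ be the
sum of $Y_{x,j}$ over the rounds in which $E_x$ has been named. Let $\Phi_j$ be
the sum of $\exp(-\beta S_{x,j}-\beta^2\tau_x/2)$ over the events $E_x$ that use
$X_j$. Initially $\Phi_j\le N$.

Given $X_1,\ldots,X_{j-1}$, a random value of $X_j$ makes $Y_{x,j}$ a variable
in $[-1,1]$ with mean $0$, so $\mathbb{E}\exp(-\beta Y_{x,j})\le\exp(\beta^2/2)$.
Thus the player can choose $X_j$ so that $\Phi_j$ does not increase in this
round. It follows that always $S_{x,j}\ge-(\ln N)/\beta-\beta\tau_x/2$. Finally,
$\sum_jS_{x,j}$ has at most $q$ nonzero terms, and it equals the number of named
rounds in which $E_x$ held, minus $\Pr(E_x)\tau_x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paint}]
Fix $\eps\in(0,\frac1{10}]$, and apply the Key Lemma with $\eta=\eps^2/n$. Let
$\lambda=(\rho(\G)+\eps)D$.

\emph{Assigning vertices to views.} Let each vertex $x$ divide one unit equally
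among the views $s$ with $x\in W_s$. By (V1), a cell $A$ receives at most
$|A|/((1-2\eps)n)$ from its members. By the integrality of flows, we can choose
one view $s(x)$ for each $x$, with $x\in W_{s(x)}$, so that each cell $A$ of
each view $s$ has at most $\lceil|A|/((1-2\eps)n)\rceil$ members with $s(x)=s$.
Let $a(x)=|A|$ if $x$ lies in the cell $A$ of view $s(x)$, and let $a(x)=\eps D$
if $x\in Z_{s(x)}$.

Let $J^*$ consist of the edges $xy$ of $J$ with $s(x)=s(y)$ such that, in this
view, $x$ and $y$ lie in the same cell, or in cells with disjoint labels, or
both in $Z_{s(x)}$. Edges of the last two kinds are irregular. By (V3), they can
be oriented so that $x$ has outdegree at most $o(x)$, where $o(x)=\eta a(x)$ for
a vertex in a cell and $o(x)=\eta D$ otherwise. By counting edges, every
nonempty vertex set contains some $x$ that is incident with at most $2o(x)$ such
edges inside the set. Since $1/(1-2\eps)+2\eps^2\le1+3\eps$, we can order $V(G)$
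so that each $x$ is preceded by at most
\[
f(x)=(1+3\eps)a(x)/n
\]
of its neighbors in $J^*$.

\emph{The random move.} A \emph{piece} is a view $s$ together with a component
of $G_s$. Let $K(x)$ be the piece of view $s(x)$ that contains $R(x)$. Each
piece independently chooses a uniform \emph{priority} in $[0,1]$ and,
independently of that, a vertex set. For a piece of view $s$, this set is $Z_s$
with probability $\eps D/\lambda$. Otherwise it is a union of cells with
pairwise disjoint labels. By (V2) and the definition of $\rho(\G)$, we can
arrange that each cell $A$ is included with overall probability $|A|/\lambda$.

Call $x$ \emph{eligible} if $x$ is in the set chosen by $K(x)$, and $K(x)$ has
strictly higher priority than every other piece that meets $R(x)$. Suppose that
$x$ and $y$ are eligible and $xy\in E(J)$. Since $R(x)$ meets $R(y)$, each of
$K(x)$ and $K(y)$ meets both sets. So $K(x)=K(y)$, and hence $xy\in E(J^*)$.

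The set $R(x)$ is connected. So it meets one piece in each view with
$R(x)\subseteq V(G_s)$, and at most $c$ pieces in each other view. By (V1), it
meets at most $(1+\eps)n$ pieces. Thus $x$ is eligible with probability
\[
p_x\ge\frac{a(x)}{(1+\eps)n\lambda}\ge p_0,
\]
where $p_0=\min\{\delta,\eps\}/(2n(\rho(\G)+1))$ does not depend on $G$ or
$\Delta$.

\emph{Painter's strategy.} Each piece has diameter less than $2^h$, so it meets
$R(x)$ for at most $N=\Delta^{2^h+c+1}$ vertices $x$. Apply
Lemma~\ref{lem:online} with one variable for each piece, with $q=2n$ and
$\gamma=\eps p_0$, and with $E_x$ the event that $x$ is eligible. The events
named in a round are those of the presented vertices. Painter chooses the values
as in that lemma. Painter then scans the presented eligible vertices in our
order, coloring each one unless an earlier neighbor in $J^*$ has been colored in
this round. The set colored is independent in $J$.

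A vertex $x$ can be presented and eligible, yet remain uncolored, at most $f(x)$
times. After $x$ is presented $\tau$ times, it has been eligible in at least
$(1-\eps)p_x\tau-O(\log\Delta)$ of those rounds. Since
$(1-\eps)(1+6\eps)\ge(1+\eps)(1+3\eps)$, this exceeds $f(x)$ for some
$\tau=(1+6\eps)\lambda+O(\log\Delta)$. Here the implied constants depend only on
$\G$, $r$, and $\eps$. As $\eps$ was arbitrary, the theorem follows.
\end{proof}

This gives the upper bound in the first assertion of Theorem~\ref{thm:exact}.
For the lower bound, let $H$ be realized in $\G$, and let $\mu$ be a fractional
matching that needs $\lambda=\rho(H)$. Form $G$ like a blow-up of $H$, but with
$\lfloor\mu(e)\Delta\rfloor$ copies of each edge $e$. Then $G\in\G$, and $G$ has
maximum degree at most $\Delta$ when $\Delta$ is large. Replace each color in an
optimal coloring of $G^2$ by an interval of length $1/\Delta$, and reserve one
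extra such interval for each edge of $H$. This yields a
$((\chi(G^2)+|E(H)|)/\Delta)$-coloring of $\mu$. So
$\chi(G^2)\ge\rho(H)\Delta-|E(H)|$.

\subsection{Evaluating the coefficient}

We conclude by proving parts (a)--(c) of Theorem~\ref{thm:exact}. The first
bound in the next lemma is due to F\"uredi, Kahn, and Seymour~\cite{FKS}, and
the role of projective planes goes back to F\"uredi~\cite{Furedi}. We include a
short proof along the lines of Chan and Lau~\cite{CL}.

\begin{lem}\label{lem:rank}
If all edges of $H$ have size at most $k$, where $k\ge2$, then
$\rho(H)\le k-1+\frac1k$. If $k\ge3$ and $H$ contains no projective plane of
order $k-1$, then $\rho(H)\le k-1$.
\end{lem}

\begin{proof}
We use induction on the number of edges. By convexity, it suffices to color an
extreme point $\mu$ of the polytope of fractional matchings. We may assume that
all weights are positive and that no vertex is isolated. Then $\mu$ is the
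unique solution of its tight vertex constraints, so at least $|E(H)|$ vertices
are tight.

Suppose some vertex lies in at most $k-1$ edges, and let $e$ be a heaviest one.
Then $\mu^*(e)\le(k-1)\mu(e)+(k-1)(1-\mu(e))=k-1$, so we can color $e$ last.

Otherwise, counting incidences gives $k|E(H)|\ge k|V(H)|\ge k|E(H)|$. So $H$ is
$k$-uniform and $k$-regular, and all its vertices are tight. By uniqueness,
$\mu$ is constantly $1/k$. Each edge meets at most $k(k-1)$ others, so the edges
can be partitioned into $k(k-1)+1$ matchings. When $k\ge3$, Brooks' Theorem
saves one matching, unless some component of $H$ has $k(k-1)+1$ edges, every two
meeting in exactly one vertex. Such a component is a projective plane of order
$k-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}(b) and (c)]
A hypergraph realized in the $K_{s,t}$-minor-free graphs has no edge of size at
least $s$. So Lemma~\ref{lem:rank} gives the upper bound in (c), and it gives
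$\rho(\G)\le s-2$ if no plane of order $s-2$ exists. Now let $H$ be such a
plane. Its $s^2-3s+3$ lines pairwise intersect, and giving each weight $1/(s-1)$
shows that $\rho(H)\ge s-2+\frac1{s-1}$. In a blow-up of $H$, the copies have
degree $s-1$ and form an independent set. So every branch set of a
$K_{s,t}$-minor contains a point of $H$. When $t\ge(s-2)^2$, there are fewer
than $s+t$ points. Thus $H$ is realized, which proves (c).

The graph $K_{4,4}$ has a $K_5$-minor, and large blow-ups of the Fano plane have
$K_7$-minors. So Lemma~\ref{lem:rank}, with $k=3$, gives the upper bound in (b).
For the lower bound we use an example from~\cite{HHMR}. Let $H$ consist of the
four stars of the planar graph $L(K_4)$, each with weight $\frac12$. These
pairwise intersect, so $\rho(H)\ge2$. Every blow-up of $H$ is a subgraph of a
graph formed from $L(K_4)$ by gluing copies of $K_4$ along triangles. Hence it
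has no $K_5$-minor.
\end{proof}

For the last part we use Edmonds' theorem~\cite{Edmonds}. It says that edge
weights on a multigraph have a $\lambda$-coloring if and only if the weight at
each vertex is at most $\lambda$ and each vertex set $U$ of odd size spans
weight at most $\lambda(|U|-1)/2$.

\begin{proof}[Proof of Theorem~\ref{thm:exact}(a)]
The edges of $P$ pairwise intersect. Giving weight $\frac23$ to $abc$ and
$\frac13$ to each other edge shows that $\rho(P)\ge\frac53$.

Now suppose that $P$ is not realized in $\G$. Let $H$ be realized, and let $\mu$
be a fractional matching of $H$. Since $P^{(N)}\subseteq K_{4,4N}$, every edge
of $H$ has size at most $3$. We find a $\frac32$-coloring by induction on the
number of edges of size $3$. If there is none, then we use Lemma~\ref{lem:rank}.
So let $e=\{a,b,c\}$ be an edge, and let $z=\mu(e)$. By merging repeated edges,
we may assume that $e$ is not repeated.

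Partition the other edges into classes, placing two edges in the same class when
they are connected by a sequence of edges in which consecutive ones share a
vertex outside $e$. We claim that no class covers all of $e$. Suppose one does.
In a large blow-up of $H$, take the vertices outside $e$ that this class covers,
together with one copy of each edge in the class. This set is nonempty and
connected; contract it to a vertex $v$. The unused copies supply many disjoint
paths of length $2$ from $v$ to each of $a$, $b$, and $c$. With the copies of
$e$, they form a large blow-up of $P$. So $P$ is realized, a contradiction.

Hence the edges other than $e$ split into hypergraphs $H_{ab}$, $H_{bc}$, and
$H_{ca}$, which share no vertex outside $e$, and which miss $c$, $a$, and $b$,
respectively. Add to $H_{ab}$ an edge $ab$ of weight $z$. The result is realized
and has fewer edges of size $3$. By induction it has a $\frac32$-coloring, and
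we may assume that the new edge gets $[0,z)$. Let $C_a$ and $C_b$ be the sets of
colors on the edges of $H_{ab}$ at $a$ and at $b$. Both lie in $[z,\frac32)$.
Record them as a triangle $abm_{ab}$, where $m_{ab}$ is a new vertex, by giving
the edges $ab$, $am_{ab}$, and $bm_{ab}$ weights equal to the lengths of
\[
C_a\cap C_b,\qquad C_a\setminus C_b,\qquad C_b\setminus C_a.
\]
Do the same for $H_{bc}$ and $H_{ca}$. We obtain a weighted graph $Q$ on six
vertices.

We check that $Q$ has a $(\frac32-z)$-coloring. Each of $a$, $b$, and $c$ has
weight at most $1-z$. Each of the three recorded triangles has total weight at
most $\frac32-z$, which also bounds the weight at its new vertex. The triangle
$abc$ has weight at most $\frac32(1-z)$, and every other set of three vertices
spans only edges with a common end. Finally, the total weight of $Q$ is at most
$3(1-z)\le2(\frac32-z)$, which handles sets of five vertices. So, by Edmonds'
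theorem, we can color $Q$ using $[z,\frac32)$.

The edges of the triangle $abm_{ab}$ get disjoint sets. Rearrange the colors on
$H_{ab}$, preserving lengths and fixing $[0,z)$, so that the three sets
displayed above move onto the sets of the corresponding edges. Do the same for
$H_{bc}$ and $H_{ca}$. At each of $a$, $b$, and $c$, the two hypergraphs that
meet there now use disjoint sets of colors, and both avoid $[0,z)$. Giving
$[0,z)$ to $e$ completes the coloring.
\end{proof}

For even powers, our proofs give no explicit threshold on $\Delta$, because the
Key Lemma uses a finiteness argument. They also leave open whether the error
term $o(\Delta)$ in Theorem~\ref{thm:exact} can be replaced by a constant. In
particular, we do not know whether every $K_5$-minor-free graph satisfies
$\chi(G^2)\le2\Delta+O(1)$.

\end{document}
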